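\documentclass[a4paper,10pt,leqno]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\def\R{\mathbb R}\def\Z{\mathbb Z}\def\E{\mathbb E}\def\C{\mathcal C}
\def\bP{\mathbf P}\def\bE{\mathbf E}\def\G{\mathsf G}\def\A{\mathsf A}\def\Q{\mathsf Q}
\def\Fl{\mathrm{Fluct}}\def\osc{\mathrm{osc}}\def\Br{\mathrm{Bragg}}
\def\sineb{\mathrm{Sine}_\beta}\def\sgn{\operatorname{sgn}}\def\eps{\varepsilon}

\begin{document}
\title{A necessary and sufficient condition for the CLT in the Sine-beta process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $\beta>0$, we prove a Lindeberg--Feller type theorem for linear statistics of the $\sineb$ process, with no smoothness assumption. If the oscillation of the test functions at unit scale is negligible compared with the standard deviation, then the statistics are asymptotically normal if and only if certain explicit windowed Fourier coefficients, at the integer frequencies $1\le k<\sqrt\beta/2$, are negligible too.

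In particular, for any bounded integrable $\varphi\neq0$, the normalized fluctuation of $\varphi(\cdot/\ell)$ is asymptotically Gaussian when $\beta\le4$. When $\beta>4$ this may fail, but it always holds along a set of scales $\ell$ of density one.

The proof combines a Wiener chaos expansion with the DLR equations. For the converse, we split off an imaginary multiplicative chaos and show that its tails are too light to be Gaussian.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{The Sine-beta process}
Fix $\beta>0$. The $\sineb$ process, constructed in \cite{VV09,KS09}, is the stationary point process on $\R$ that describes a large log-gas at inverse temperature $\beta$ near a point of the bulk. We give it intensity $1$, and we write $\C$ for a configuration with this law.

Lebl\'e \cite{Leb} proved that for $\varphi\in C_c^4(\R)$, the centered linear statistic of $\varphi(\cdot/\ell)$ converges in law, as $\ell\to\infty$, to a Gaussian of variance $\frac2\beta\|\varphi\|_{H^{1/2}}^2$. He left open which assumption on $\varphi$ is really needed. We show that, once the statistic is divided by its standard deviation, regularity plays no role. What matters is whether the test function resonates with the lattice $\Z$, which the configuration resembles at low temperature.

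\subsection{Main result: a criterion for the CLT}
\subsubsection{Definitions}
We write $e_\xi(x)=e^{2\pi i\xi x}$ and $\hat f(\xi)=\int fe_{-\xi}$. The \emph{spectrum} of $f$ is the support of $\hat f$. The norm used in \cite{Leb} is $\|f\|_{H^{1/2}}^2=\int|\xi||\hat f(\xi)|^2d\xi$.

\begin{defi}[Fluctuations]
A \emph{test function} is a real $f\in L^1\cap L^2(\R)$. We set $f_\ell=f(\cdot/\ell)$ and
\[
\Fl[f]=\sum_{x\in\C}f(x)-\int f,\qquad \sigma(f)^2=\E\,\Fl[f]^2,\qquad \osc(f)=\sup_{|x-y|\le1}|f(x)-f(y)|.
\]
\end{defi}

Fix an even Schwartz function $\chi$ such that $0\le\hat\chi\le1$, $\hat\chi=1$ on $[-\frac14,\frac14]$ and $\hat\chi=0$ outside $[-\frac12,\frac12]$. Put $\chi_r=r\chi(r\,\cdot)$ and $P_rf=\chi_r*f$.

\begin{defi}[Bragg coefficients]
For $k\in\Z$ and $L\ge1$, let $\gamma_k=4k^2/\beta$ and
\[
b_k(f,L)=L^{1-\gamma_k/2}\|P_{1/L}(e_kf)\|_\infty
=L^{-2k^2/\beta}\sup_{y\in\R}\Big|\int f(x)\,\chi\Big(\frac{x-y}{L}\Big)e^{2\pi ikx}dx\Big|.
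\]
We let $\Br(f)$ be the supremum of $b_k(f,L)$ over $L\ge1$ and over the integers $1\le k<\sqrt\beta/2$. For $\beta\le4$ there is no such integer, and $\Br(f)=0$.
\end{defi}

\subsubsection{Statement of the results}
\begin{theo}[Criterion for the CLT]\label{th1}
Let $\beta>0$, and let $f_n$ be nonzero test functions with $\osc(f_n)=o(\sigma(f_n))$. Then
\[
\frac{\Fl[f_n]}{\sigma(f_n)}\Longrightarrow\mathcal N(0,1)\qquad\text{if and only if}\qquad \Br(f_n)=o(\sigma(f_n)).
\]
\end{theo}
The assumption on $\osc$ plays the role of Feller's negligibility condition. The order of $\sigma(f)$ is given explicitly by Proposition \ref{prop:S}, so both conditions can be checked on the test functions alone. For example, if $\beta\le4$, the number of points in any sequence of Borel sets of finite measure is asymptotically normal as soon as its variance diverges.

\begin{theo}[Rescaled test functions]\label{th2}
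Let $\varphi\ne0$ be a test function which is bounded or belongs to $H^{1/2}$, and consider the convergence
\begin{equation}\label{clt}
\Fl[\varphi_\ell]/\sigma(\varphi_\ell)\Longrightarrow\mathcal N(0,1),\qquad\ell\to\infty.
\end{equation}
\begin{enumerate}
\item It holds if and only if $\Br(\varphi_\ell)=o(\sigma(\varphi_\ell))$. In particular it always holds for $\beta\le4$.
\item For every $\beta>0$, it holds along a set $E$ of values of $\ell$ such that $|E\cap[0,T]|/T\to1$.
\item If $\beta>4$ and $\frac12<b<1-\frac2\beta$, it fails for some compactly supported $b$-H\"older function $\varphi$.
\end{enumerate}
\end{theo}

We also identify the functions that satisfy the statement of \cite{Leb} in its original normalization. For $0<|\eta|\le\frac12$, let
\[
w_k(\eta)=\int_{|\eta|}^1s^{\gamma_k-2}ds=|\eta|^{\gamma_k-1}\int_{|\eta|}^1v^{-\gamma_k}dv .
\]
This is of order $|\eta|^{\gamma_k-1}$, $\log(1/|\eta|)$ or $1$ when $\gamma_k<1$, $\gamma_k=1$ or $\gamma_k>1$ respectively.

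\begin{coro}[The classical normalization]\label{cor}
Let $\varphi\in H^{1/2}$ be a test function. Then $\Fl[\varphi_\ell]\Rightarrow\mathcal N(0,\frac2\beta\|\varphi\|_{H^{1/2}}^2)$ if and only if
\[
\mathcal E(\ell):=\ell\int_{\ell/2}^{3\ell/2}|\hat\varphi(\xi)|^2\,w_1(\xi/\ell-1)\,d\xi\longrightarrow0 .
\]
This condition is automatic for $\beta<4$.
\end{coro}

\subsubsection{Notation}
Constants may depend on $\beta$, on $\chi$, and on parameters that are held fixed. We write $A\preceq A'$ for $|A|\le CA'$, and $A\asymp A'$ for a two-sided bound. Statements on densities hold almost everywhere. We measure Gaussianity by
\[
\G(f)=e^{\sigma(f)^2/2}\,\E\,e^{i\Fl[f]}.
\]
When $\sigma(f)$ and $\sigma(g)$ stay bounded, we have
\begin{equation}\label{lip}
\G(f)-\G(g)\preceq\sigma(f-g).
\end{equation}

\subsection{Strategy of the proof and connection with other works}
\subsubsection{Strategy of proof}
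We expand $\Fl[f]$ in Wiener chaos, which gives its variance. We then cut $f$ into three ranges of frequencies, each of which is Gaussian for a different reason.
\begin{enumerate}
\item For low frequencies, we integrate by parts in the DLR equations.
\item For very high frequencies, the statistic is almost an eigenfunction of a reversible jump dynamics, and Stein's method applies.
\item In between, the Bragg coefficients control the contractions of the chaos kernels.
\end{enumerate}
If a Bragg coefficient is not negligible, we zoom in on the corresponding window and extract an independent summand. By Cram\'er's theorem, it then suffices to show that this summand is not Gaussian.

\subsubsection{Connections with other works}
For $\beta=2$, central limit theorems go back to \cite{Spo,CL,Sos00}, and \cite{Sos02} treats general bounded test functions with growing variance through the determinantal structure. For general $\beta$, Lambert \cite{Lam} improved the class $C^4_c$ of \cite{Leb} to $C_c^{3+\alpha}$, and counts in intervals are treated in \cite{KVV}. The closest earlier result is that of Gorbunov \cite{Gor}, who proved the CLT for all $\varphi\in H^{1/2}$ when $\beta\le2$; see \cite{Zha} for Gaussian ensembles in the same range. At $\beta=4$ the $H^{1/2}$ norm is known not to control the variance, because the form factor has a logarithmic singularity; see e.g.\ \cite{JM}. Unlike \cite{Gor}, we give no rate of convergence.

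Several ingredients have antecedents.
\begin{itemize}
\item The random walk that indexes our expansion is the one used by Li, Qu, Valk\'o and Vir\'ag \cite{LQVV} for the moments of the phase. Formula \eqref{S} is the Fourier form of their expression for the number variance.
\item Lemma \ref{lem:q} parallels estimates of Assiotis \cite{Ass} for the Hua--Pickrell phase.
\item The exponents $\gamma_k$, and the description of density oscillations by exponentials of a free field, are predictions of Haldane \cite{Hal}. For imaginary chaos and its light tails against regular test functions, see \cite{JSW}.
\item The low-frequency argument is a form of the loop equation and of Stein's method, as in \cite{Joh,LLW}. The use of contractions comes from \cite{NuP,NP}.
\end{itemize}

\subsubsection{Plan of the paper}
Section \ref{s:chaos} contains the chaos expansion and the variance estimates. Sections \ref{s:dlr} and \ref{s:mid} treat the three ranges of frequencies. Section \ref{s:clt} proves that the condition of Theorem \ref{th1} is sufficient and deduces the other results. Section \ref{s:conv} proves that it is necessary. Two computations are postponed to Section \ref{s:aux}.

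\subsection{Known properties of the process}
We use the following three facts.

\smallskip\noindent\textbf{(F1) The phase equation} (\cite{KS09,VV17}; see also \cite[Section 2]{QV}). Let $B$ be a complex Brownian motion with $\E|B_\tau|^2=\tau$. The system
\begin{equation}\label{sde}
d\alpha_x=2\pi x\,d\tau+\sqrt{8/(\beta\tau)}\,\Re\big[(e^{-i\alpha_x}-1)\,dB_\tau\big],\qquad\alpha_x(0+)=0,\quad x\in\R,\ \tau>0,
\end{equation}
has a strong solution which is continuous and increasing in $x$, with $\alpha_0=0$ and $\E\alpha_x(\tau)=2\pi x\tau$. If $\Theta$ is uniform on $[0,2\pi)$ and independent of $B$, then $\C=\{x:\alpha_x(1)\in\Theta+2\pi\Z\}$ has law $\sineb$.

\smallskip\noindent\textbf{(F2) The DLR equations} \cite{DHLM}. Let $\Lambda$ be a compact interval. Given $\C\setminus\Lambda$ and the number of points in $\Lambda$, these points have a density proportional to
\[
\prod_{i<j}|x_i-x_j|^\beta\prod_i\ \lim_{R\to\infty}\prod_{z\in\C\setminus\Lambda,\ |z|\le R}|1-x_i/z|^\beta .
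\]
The limit exists almost surely. Since $\sum_{z\in\C} z^{-2}<\infty$, it is smooth and positive in the interior of $\Lambda$.

\smallskip\noindent\textbf{(F3) The pair correlation} \cite[Theorem 1]{QV}. The process has a bounded pair correlation function $\rho(x-y)$. Hence
\begin{equation}\label{var}
\sigma(f)^2=\int f^2+\iint f(x)f(y)(\rho(x-y)-1)\,dx\,dy\preceq\|f\|_1^2+\|f\|_2^2.
\end{equation}

\section{The chaos expansion}\label{s:chaos}
\subsection{A family of martingales}
Set
\[
\psi_0(\tau)=-\Theta+\int_1^\tau\sqrt{8/(\beta s)}\,\Re\,dB_s,\qquad\psi_x=\psi_0+\alpha_x,\qquad X_\tau(x)=\psi_x(\tau)-2\pi x\tau .
\]
The variable $e^{i\psi_0(\tau)}$ is uniform and independent of $B$. So $B$ is a Brownian motion in the filtration $\mathcal F_\tau=\sigma(e^{i\psi_0(\tau)},B_s:s\le\tau)$, and so is $W=\int e^{i\psi_0}dB$. With $W^-=W$ and $W^+=\overline W$, we have
\[
dX_\tau(x)=\sqrt{2/(\beta\tau)}\sum_\pm e^{\pm i\psi_x(\tau)}dW^\pm_\tau .
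\]
Define $M^0_\tau=X_\tau$, and $M^k_\tau=\tau^{\gamma_k/2}e^{ikX_\tau}/(ik)$ for $k\ne0$. It\^o's formula gives, for all $k\in\Z$,
\begin{equation}\label{ito}
dM_\tau^k(x)=\sqrt{2/\beta}\;\tau^{(\gamma_k-1)/2}\sum_\pm e_{\pm\tau}(x)\,e^{i(k\pm1)X_\tau(x)}\,dW_\tau^\pm .
\end{equation}
We write $M^k_\tau(g)=\int gM_\tau^k$. We view $dW_{|t|}^{\sgn t}$ as a Hermitian white noise on $\R$, that is, as the Fourier transform of a real white noise. Its multiple integrals are denoted by $I_p$.

\begin{defi}[Paths]
For $t\in\R^p$ with $|t_1|>\dots>|t_p|>0$, let $m_j=-\sum_{i>j}\sgn t_i$, so that $m_p=0$. We call $t$ a \emph{path} if $m_1,\dots,m_{p-1}$ are all nonzero. We put $\Sigma t=\sum_jt_j$, $Y(t)=m_0+\Sigma t$, $u_1=|t_1|$, $u_j=|t_j/t_{j-1}|$ for $j\ge2$, and
\[
\mu(t)\,dt=\frac2\beta u_1^{\gamma_{m_0}-1}du_1\prod_{j=2}^p\frac{\gamma_{m_{j-1}}}2u_j^{\gamma_{m_{j-1}}-1}du_j,\qquad
a(t)=\sqrt{\mu(t)}\prod_{j=1}^{p-1}(i\sgn m_j).
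\]
Both functions are $0$ if $t$ is not a path. Note that $a$ is homogeneous of degree $(\gamma_{m_0}-p)/2$.
\end{defi}

For $m\neq0$, the restriction of $m^2\mu$ to $\{m_0=m,\ |t_1|<1\}$ is a probability measure $\bP_m$. Under it, $(m_j)$ is a simple random walk stopped at $0$, and given the walk the $u_j$ are independent, with densities $\gamma_{m_{j-1}}u^{\gamma_{m_{j-1}}-1}$ on $(0,1)$. We let $\bP_0$ be the mass at the empty path, for which $Y=0$.

\begin{prop}[Chaos expansion]\label{prop:chaos}
For $g$ in the Schwartz class, with $\int g=0$ if $k=0$,
\begin{equation}\label{Mk}
M_\tau^k(g)=\sum_{p\ge1}I_p\big(\mathbf 1_{\{m_0=k,\ |t_1|<\tau\}}\,a(t)\,\hat g(-\Sigma t)\big).
\end{equation}
For every test function $f$, with $\widehat{f'}(\xi)=2\pi i\xi\hat f(\xi)$,
\begin{equation}\label{exp}
\Fl[f]=-\frac1{2\pi}\sum_{p\ge1}I_p\big(\mathbf 1_{\{|t_1|<1\}}\,a(t)\,\widehat{f'}(-Y(t))\big).
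\end{equation}
\end{prop}
\begin{proof}
Let $k\ne0$, so that $M^k_{0+}=0$. Integrate \eqref{ito}, replace each $e^{imX_\tau}$ with $m\ne0$ by $im\tau^{-\gamma_m/2}M^m_\tau$, and iterate. Terms with different sequences of signs are orthogonal. The remainder after $p$ steps has squared norm $\tau^{\gamma_k}k^{-2}$ times the probability that the walk has not yet reached $0$, which tends to $0$. This gives \eqref{Mk}.

For $k=0$ we have $M^0_\tau(g)=\int g(x)(\alpha_x(\tau)-2\pi x\tau)dx\to0$ in $L^1$ as $\tau\to0$. We integrate \eqref{ito} and insert the expansions of $e^{\pm iX_\tau}$.

Since $\psi_x(1)$ is uniform modulo $2\pi$, the Fourier series of the fractional part gives
\[
\lfloor\psi_x(1)/2\pi\rfloor=x-\frac12+\frac1{2\pi}\sum_{k\in\Z}e_k(x)M_1^k(x)
\]
in $L^2$, uniformly in $x$. The left-hand side is a counting function of $\C$. So $\Fl[f]=-\frac1{2\pi}\sum_kM^k_1(e_kf')$ for $f\in C_c^\infty$, which is \eqref{exp}. The general case follows by approximation in $L^1\cap L^2$: the left-hand side converges in $L^2$ by \eqref{var}, and the kernels converge pointwise.
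\end{proof}

\subsection{The structure factor}
Let $s_k$ be the density of $Y$ under $\mathbf 1_{\{m_0=k,|t_1|<1\}}\mu$. With $t'=(t_2,\dots,t_p)/u_1$, we have $Y(t)=k+u_1(Y(t')-k)$. Changing variables in $u_1$ gives
\begin{equation}\label{sk}
s_k(k+\eta)=\frac2{\beta|\eta|}\sum_\pm\bE_{k\pm1}\big[u^{\gamma_k};\,0<u<1\big],\qquad u=\frac{\eta}{Y-k}.
\end{equation}
By \eqref{exp},
\begin{equation}\label{S}
\sigma(f)^2=\int|\hat f|^2S,\qquad S(\xi)=\xi^2\sum_{k\in\Z}s_k(\xi).
\end{equation}
By \eqref{var}, the even function $S$ is the Fourier transform of $\delta_0+\rho-1$.

\begin{prop}[Size of the structure factor]\label{prop:S}\leavevmode
\begin{enumerate}
\item $S(\xi)=\frac2\beta|\xi|+O(\xi^2)$ as $\xi\to0$, and $S(\xi)\to1$ as $|\xi|\to\infty$.
\item For $|\eta|\le\frac12$, we have $S(\eta)\asymp|\eta|$, and $S(k+\eta)\asymp w_k(\eta)$ if $0<\gamma_k\le1$. Elsewhere $S\asymp1$.
\item If $\gamma_k<1$, then $M_\tau^k(g)$ converges in $L^2$ as $\tau\to\infty$, and
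\[
\E|M_\infty^k(g)|^2\asymp\|g\|_{\mathcal H_k}^2:=\int|\hat g(\eta)|^2|\eta|^{\gamma_k-1}d\eta .
\]
For $k=0$, the ratio of the two sides is $2/\beta$.
\end{enumerate}
\end{prop}
The proof is in Section \ref{ss:S}. For $\gamma_k<1$, we extend $M^k_\infty$ and \eqref{Mk} by continuity to the Hilbert space $\mathcal H_k$ of distributions with this norm.

\begin{lem}[Bounds on the Bragg coefficients]\label{lem:b}
For fixed $k\ne0$ and all $L\ge1$,
\[
b_k(f,L)\preceq L^2\osc(f),\qquad
b_k(f,L)^2\le L^{1-\gamma_k}\int_{|\xi-k|\le\frac1{2L}}|\hat f|^2\preceq\frac{L^{1-\gamma_k}}{w_k(1/(2L))}\,\sigma(f)^2 .
\]
The last fraction is bounded, and it tends to $0$ as $L\to\infty$ if $\gamma_k\ge1$.
\end{lem}
\begin{proof}
The first bound follows from $\int e_k\chi_{1/L}=0$ and $|f(x)-f(y)|\le(1+|x-y|)\osc(f)$. The second follows from the Cauchy--Schwarz inequality on the Fourier side and Proposition \ref{prop:S}.
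\end{proof}

\subsection{Truncation}
For small $\eps>0$, choose $\theta_\eps\in C_c^\infty((0,1))$ with values in $[0,1]$ and equal to $1$ on $[\eps,1-\eps]$. Let $\theta_\eps^+$ be equal to $1$ on $(0,\frac12]$ and to $\theta_\eps$ on $[\frac12,\infty)$. Put
\[
a^\eps(t)=\mathbf 1_{\{p\le1/\eps\}}\,a(t)\prod_{j\ge2}\theta_\eps(u_j).
\]
On the support of $a^\eps$ all the $|t_j|$ are comparable. Define $\Fl^\eps[f]$ by replacing $\mathbf 1_{\{|t_1|<1\}}a(t)$ with $\theta_\eps^+(|t_1|)a^\eps(t)$ in \eqref{exp}. This is a real variable that involves finitely many sequences of signs.

\begin{lem}[Uniform truncation]\label{lem:trunc}
Fix $K$. As $\eps\to0$, we have $\|\Fl[f]-\Fl^\eps[f]\|_{L^2}=o(\sigma(f))$, uniformly over test functions with spectrum in $[-K,K]$.
\end{lem}
The proof is in Section \ref{ss:trunc}.

\section{Low and high frequencies}\label{s:dlr}
\subsection{Low frequencies}
\begin{lem}[Integration by parts]\label{lem:ibp}
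Let $g$ be a test function with spectrum in $[-\frac12,\frac12]$, and let $\hat v=i\sgn(\xi)\hat g/(\pi\beta)$. There is a variable $\A$ with $\|\Fl[g]-\A\|_{L^2}\preceq\|g'\|_2$ such that, for every test function $f$ with compact spectrum and for $\phi(x)=x$ or $e^{ix}$,
\begin{equation}\label{ibp}
\E\big[\A\,\phi(\Fl[f])\big]=\E\Big[\phi'(\Fl[f])\sum_{x\in\C}v(x)f'(x)\Big].
\end{equation}
\end{lem}
\begin{proof}
First take any real $v\in C_c^\infty$, supported in the interior of $\Lambda$. Write the density in (F2) as $e^{-H}$, put $\partial_v=\sum_iv(x_i)\partial_i$, and let $\A[v]=\partial_vH-\sum_iv'(x_i)$. This is a smooth bounded function of the points in $\Lambda$, because the singular terms combine into difference quotients of $v$. Integration by parts gives $\E[\A[v]\Phi]=\E[\partial_v\Phi]$ under the conditional law.

Apply this with $\Phi=\A[v]$, and use $\E\A[vv']=0$. The conditional mean of $\A[v]^2$ is then that of $\sum_i v'(x_i)^2+\sum_{i,j}v(x_i)v(x_j)\partial_i\partial_jH$. Averaging over the exterior,
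\[
\E\A[v]^2=\int v'^2+\frac\beta2\iint\Big(\frac{v(x)-v(y)}{x-y}\Big)^2\rho(x-y)\,dx\,dy=4\pi^2\int|\hat v|^2\Big(\xi^2+\frac\beta2\Upsilon(\xi)\Big)d\xi,
\]
where $\Upsilon(\xi)=\int\frac{\sin^2\pi\xi u}{\pi^2u^2}\rho(u)du$. So $\A[v]$ and \eqref{ibp} extend by continuity to $v\in H^1$. By Parseval's formula,
\[
\Upsilon(\xi)=|\xi|-\xi^2+\int(|\xi|-|\eta|)_+S(\eta)\,d\eta=|\xi|+O(\xi^2)\qquad(|\xi|\le\tfrac12).
\]
For the $v$ of the statement, the three quantities $\E\A[v]^2$, $\E[\A[v]\Fl[g]]=\int vg'$ and $\sigma(g)^2$ therefore all equal $\frac2\beta\|g\|^2_{H^{1/2}}+O(\|g'\|_2^2)$. Expanding the square proves the lemma.
\end{proof}

\begin{prop}[Low frequencies are Gaussian]\label{prop:low}
If $\sigma(f)$ is bounded and $f$ has spectrum in $[-r,r]$, with $r\le\frac18$, then $\G(f)-1\preceq\sqrt r$.
\end{prop}
\begin{proof}
Let $r_j=2^{2-j}r$ for $j\ge0$, so that $P_{r_0}f=f$. Fix $j$, let $g=P_{r_j}f-P_{r_{j+1}}f$, and let $v$ be as in Lemma \ref{lem:ibp}. For $s\in[0,1]$ put $f^s=P_{r_{j+1}}f+sg$. We have
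\[
\|g'\|_2+\|(f^s)'\|_2\preceq\sqrt{r_j},\qquad\|v\|_\infty\le\|\hat v\|_1\preceq1,\qquad\int v(f^s)'=\frac1\beta\frac d{ds}\|f^s\|_{H^{1/2}}^2 .
\]
Since $v(f^s)'$ has spectrum in $[-\frac12,\frac12]$, we get $\sigma(v(f^s)')\preceq\sqrt{r_j}$. Lemma \ref{lem:ibp} then gives
\[
\frac d{ds}\Big(e^{\|f^s\|_{H^{1/2}}^2/\beta}\,\E e^{i\Fl[f^s]}\Big)\preceq\sqrt{r_j}.
\]
Integrate in $s$ and sum over $j$. We conclude because $\|P_{r_j}f\|_{H^{1/2}}\to0$ and $\sigma(f)^2=\frac2\beta\|f\|^2_{H^{1/2}}+O(r)$.
\end{proof}

\subsection{High frequencies}
\begin{prop}[High frequencies give an independent Gaussian]\label{prop:high}
Let $h_n,g_n$ be test functions with $\|h_n\|_2$ and $\sigma(g_n)$ bounded. Assume that $\|h_n\|_\infty\to0$, that $h_n$ has spectrum in $\{|\xi|\ge K_n\}$ with $K_n\to\infty$, and that $g_n$ has spectrum in a fixed compact set. Then $\G(h_n+g_n)-\G(g_n)\to0$.
\end{prop}
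\begin{proof}
We drop the index $n$, and introduce a small $\delta>0$. We write $A\approx A'$ when $\lim_{\delta\to0}\limsup_n|A-A'|=0$.

\textbf{A reversible dynamics.} For $x\in\C$ and $y\in\R$, let $\C^{xy}$ be obtained by moving the point $x$ to $y$. Put $J=\frac1{2\delta}\mathbf 1_{[-\delta,\delta]}$ and
\[
R(x,y)=\lim_{T\to\infty}\prod_{z\in\C\setminus\{x\},\,|z|\le T}\Big|\frac{y-z}{x-z}\Big|^\beta,\qquad c(x,y)=J(y-x)\min(1,R(x,y)).
\]
Let $\Q$ be the measure defined by $\int\Psi\,d\Q=\E\sum_{x\in\C}\int\Psi(x,y,\C)c(x,y)dy$. By (F2), $R(x,y)$ is the ratio of the conditional densities of $\C^{xy}$ and $\C$. Hence $\Q$ is invariant under $(x,y,\C)\mapsto(y,x,\C^{xy})$.

Shifting the window $|z|\le T$ does not change $R$, because a bounded interval at distance $T$ almost surely contains $o(T)$ points. By stationarity, the $(x,y)$-marginal of $\Q$ is thus $\bar J(y-x)dxdy$ for some $0\le\bar J\le J$. Since $R(x,y)\to1$ as $y\to x$, we have $\int(J-\bar J)\to0$ as $\delta\to0$.

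Write $\nabla h=h(x)-h(y)$ and $\nabla\Phi=\Phi(\C)-\Phi(\C^{xy})$. We obtain
\begin{equation}\label{rej}
\E\sum_{x\in\C}\int\big(J(y-x)-c(x,y)\big)(\nabla h)^2dy\le4\|h\|_2^2\int(J-\bar J)\approx0 .
\end{equation}
By the Riemann--Lebesgue lemma, $\|J*h\|_2$ and $\|\bar J*h\|_2$ tend to $0$ as $n\to\infty$.

Let $d(x,\C)=\int c(x,y)\nabla h\,dy$ and $D=\sum_{x\in\C}d(x,\C)$. We have $|d(x,\C)|\le\tilde h(x)$, where $\tilde h=|h|+J*|h|$, so $D\in L^2$. By the invariance of $\Q$,
\begin{equation}\label{dir}
\E[D\Phi]=\frac12\int\nabla h\,\nabla\Phi\,d\Q\qquad(\Phi\in L^2).
\end{equation}

\textbf{The statistic is close to $D$.} Proposition \ref{prop:S} gives $\sigma(h)^2\approx\|h\|_2^2$, and \eqref{dir} gives $\E[D\,\Fl[h]]=\frac12\int(\nabla h)^2d\Q\approx\|h\|_2^2$. To compute $\E D^2$, we use \eqref{dir} with
\[
\nabla D=d(x,\C)-d(y,\C^{xy})+\sum_{z\in\C\setminus\{x\}}\big(d(z,\C)-d(z,\C^{xy})\big).
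\]
By invariance, the first two terms contribute $\E\sum_xd(x,\C)^2$. By \eqref{rej}, this is $\approx\|h-J*h\|_2^2\approx\|h\|_2^2$.

If $|z-x|\ge4\delta$ and $|z'-z|\le\delta$, moving $x$ to $y$ changes $\log R(z,z')$ by
\[
\beta\log\frac{|z'-y||z-x|}{|z-y||z'-x|}\preceq\frac{\delta^2}{|z-x|^2}.
\]
The function $\min(1,e^u)$ is Lipschitz and bounded. By (F3), the sum over $z$ therefore contributes at most a constant times
\[
\iint\tilde h(x)\tilde h(z)\min(1,\delta^2/|x-z|^2)\,dx\,dz\preceq\delta\|h\|_2^2.
\]
So $\E D^2\approx\|h\|_2^2$, and $\|\Fl[h]-D\|_{L^2}\approx0$.

\textbf{Stein's equation.} Let $\Phi=e^{i\Fl[sh+g]}$ with $s\in[0,1]$. Then $|\nabla\Phi-is\Phi\nabla h|\le|\nabla g|+(\nabla h)^2$. Moreover
\[
\int|\nabla h||\nabla g|\,d\Q\le2\delta\|h\|_2\|g'\|_2\approx0,\qquad\int|\nabla h|^3d\Q\preceq\|h\|_\infty\|h\|_2^2\approx0 .
\]
With $V(x)=\frac12\int J(y-x)(\nabla h)^2dy$, equations \eqref{rej} and \eqref{dir} give $\E[D\Phi]\approx is\,\E[\Phi\sum_{x\in\C}V(x)]$.

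We have $\int V\approx\|h\|_2^2$ and $\|V\|_2\to0$. For every $A>0$,
\[
\sigma(V)^2\le A\|V\|_2^2+\|V\|_1^2\int(S-A)_+ ,
\]
and the last integral tends to $0$ as $A\to\infty$ by Proposition \ref{prop:S}. So $\sigma(V)\to0$. Altogether, $\frac d{ds}\E\Phi\approx-s\,\sigma(h)^2\,\E\Phi$, uniformly in $s$. We integrate this equation, and note that $\sigma(h+g)^2=\sigma(h)^2+\sigma(g)^2$ for large $n$.
\end{proof}

\section{Intermediate frequencies}\label{s:mid}
A \emph{contraction} of two kernels is a function $\int\kappa(s,t)\tilde\kappa(\tilde s,-t)dt$, where $t$ denotes a nonempty group of variables, in any positions. We call it \emph{proper} if at least one variable remains free.

\begin{lem}[Contractions at a single scale]\label{lem:contr}
Let $\kappa(t)=A(t)\hat g(-\Sigma t)$ and $\tilde\kappa(t)=\tilde A(t)\hat{\tilde g}(-\Sigma t)$, where $A,\tilde A$ are fixed $C_c^\infty$ functions and $g,\tilde g\in L^1\cap L^\infty$. Every proper contraction of $\kappa$ and $\tilde\kappa$ has $L^2$ norm $\preceq\|g\|_\infty\|\tilde g\|_2$.
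\end{lem}
\begin{proof}
The function $T(s,\tilde s,z)=\int A(s,t)\tilde A(\tilde s,-t)e^{2\pi iz\Sigma t}dt$ is $\preceq(1+z^2)^{-1}$, and it vanishes for $(s,\tilde s)$ outside a compact set. The contraction equals
\[
\int T(s,\tilde s,z)\,e^{-2\pi iz\Sigma\tilde s}\Big(\int g(x)\tilde g(x-z)e^{2\pi ix(\Sigma s+\Sigma\tilde s)}dx\Big)dz .
\]
By Plancherel's formula, the inner integral has $L^2$ norm $\preceq\|g\|_\infty\|\tilde g\|_2$ on that compact set. Minkowski's inequality concludes.
\end{proof}

\begin{prop}[Non-resonant frequencies give an independent Gaussian]\label{prop:mid}
Let $f_n,\tilde f_n$ be test functions with bounded $\sigma$, with spectra in a fixed compact set, and such that $\hat f_n\hat{\tilde f}_n=0$. Assume that $\|f_n'\|_\infty\to0$, and that $\sup_{L\ge1}b_k(f_n',L)\to0$ for each $k\in\Z$. Then $\G(f_n+\tilde f_n)-\G(\tilde f_n)\to0$.
\end{prop}
\begin{proof}
Fix $\eps$, and let $U=\Fl^\eps[f_n]$ and $\tilde U=\Fl^\eps[\tilde f_n]$. These variables are orthogonal.

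\textbf{Decomposing the kernels.} Let $\kappa$ be the kernel of $U$ attached to one sequence of signs, and let $k=m_0$. Insert a smooth dyadic partition of unity in $|t_1|$. By homogeneity,
\[
\kappa(t)=\sum_{L=1,2,4,\dots}L^{p/2}A_L(Lt)\,\hat g_L(-L\Sigma t),\qquad g_L(y)=L^{1-\gamma_k/2}\big(P_{R/L}(e_kf_n')\big)(Ly).
\]
Here $A_L$ ranges over a finite subset of $C_c^\infty((\R\setminus\{0\})^p)$. The constant $R$ is chosen so that $|\Sigma t|\le R/4$ on the supports of the $A_L$.

The assumptions give $\sup_L\|g_L\|_\infty\to0$. By Proposition \ref{prop:S},
\[
\sum_L\|g_L\|_2^2\preceq\int\xi^2|\hat f_n(\xi)|^2\sum_{L\le R/|\xi+k|}L^{1-\gamma_k}\,d\xi\preceq\sigma(f_n)^2 .
\]
Indeed, near $\xi=-k$ the inner sum is $\preceq w_k(\xi+k)$, and $w_0(\xi)\le1/|\xi|$. Each kernel $\tilde\kappa$ of $\tilde U$ has a similar decomposition, with $\sum_L\|\tilde g_L\|_2^2\preceq1$.

In a proper contraction of $\kappa$ and $\tilde\kappa$, only pairs of scales $L\asymp\tilde L$ contribute. The free variables are then of order $1/L$, so the contributions have boundedly overlapping supports. We rescale each of them by $L$ and apply Lemma \ref{lem:contr}. The squared norm of the contraction is
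\[
\preceq\sum_{L\asymp\tilde L}\|g_L\|_\infty^2\|\tilde g_{\tilde L}\|_2^2\longrightarrow0.
\]
The same holds for two kernels of $U$.

\textbf{Stein's equation.} Let $\mathrm D$ be the Malliavin derivative and $\mathrm L$ the Ornstein--Uhlenbeck generator. For $V=sU+\tilde U$ we have
\[
\E[Ue^{iV}]=i\,\E\big[\langle-\mathrm{DL}^{-1}U,\mathrm DV\rangle e^{iV}\big].
\]
By the product formula, $\langle-\mathrm{DL}^{-1}U,\mathrm DV\rangle-\E[UV]$ is a finite linear combination of multiple integrals of proper contractions; see \cite[Chapter 2]{NP} for both facts. Hence $\frac d{ds}\E e^{iV}=-s\,\E[U^2]\,\E e^{iV}+o(1)$, uniformly in $s\in[0,1]$. We integrate in $s$, and then let $\eps\to0$ using Lemma \ref{lem:trunc}.
\end{proof}

\section{Proof of the central limit theorem}\label{s:clt}
\subsection{Removing the high frequencies}\label{ss:red}
This step is common to both implications of Theorem \ref{th1}. We normalize so that $\sigma(f_n)=1$ and $\osc(f_n)\to0$. We may pass to subsequences, so we assume that the probability measures $|\hat f_n|^2S\,d\xi$ converge weakly to a measure $\nu$ on $[-\infty,\infty]$.

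We have $\nu(K\le|\xi|<\infty)\to0$ as $K\to\infty$. By a diagonal argument, if $K_n\to\infty$ slowly enough, then $f_n^\flat=P_{K_n}f_n$ satisfies
\begin{equation}\label{tight}
\lim_{K\to\infty}\limsup_n\sigma(f_n^\flat-P_Kf_n)=0 .
\end{equation}
The function $h_n=f_n-f_n^\flat$ satisfies $\|h_n\|_\infty\preceq\osc(f_n)$ and $\|h_n\|_2\preceq1$. Apply Proposition \ref{prop:high} to $\lambda h_n$ and $\lambda P_Kf_n$, and let $K\to\infty$ using \eqref{lip} and \eqref{tight}. This gives
\begin{equation}\label{flat}
\G(\lambda f_n)-\G(\lambda f_n^\flat)\to0\qquad(\lambda\in\R).
\end{equation}

\subsection{The condition is sufficient}
Assume that $\Br(f_n)\to0$. Then $\sup_Lb_k(f_n,L)\to0$ for every $k\ne0$. For $\gamma_k<1$ this is the assumption. For $\gamma_k\ge1$ it follows from Lemma \ref{lem:b}, using the first bound for bounded $L$ and the second for large $L$.

Fix $r$ small and $K$ large, and put $f_n^{\rm mid}=(P_K-P_r)f_n$ and $f_n^{\rm low}=P_{r/2}f_n$. The derivative $(f_n^{\rm mid})'$ is the convolution of $f_n$ with a fixed Schwartz function of integral zero. Therefore
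\[
\|(f_n^{\rm mid})'\|_\infty\preceq\osc(f_n),\qquad b_k((f_n^{\rm mid})',L)\preceq b_k(f_n,L).
\]
Moreover $b_0((f_n^{\rm mid})',L)$ is $\preceq L\,\osc(f_n)$, and it vanishes for $L\ge2/r$. Propositions \ref{prop:mid} and \ref{prop:low} thus give
\[
\limsup_n|\G(\lambda f_n^{\rm mid}+\lambda f_n^{\rm low})-1|\le C_\lambda\sqrt r .
\]
Finally,
\[
\limsup_n\sigma(P_Kf_n-f_n^{\rm mid}-f_n^{\rm low})^2\le\nu(r/8\le|\xi|\le r/2),
\]
which tends to $0$ with $r$. Let $r\to0$ and $K\to\infty$. By \eqref{lip}, \eqref{tight} and \eqref{flat}, we get $\G(\lambda f_n)\to1$ for every $\lambda$, which is the CLT. \qed

\subsection{Rescaled test functions}
Let $\varphi$ be as in Theorem \ref{th2}. We have
\begin{equation}\label{resc}
\sigma(\varphi_\ell)^2=\int|\hat\varphi(\xi)|^2\,\ell S(\xi/\ell)\,d\xi\ge c\int|\hat\varphi(\xi)|^2\min(|\xi|,\ell)\,d\xi .
\end{equation}
If $\varphi\notin H^{1/2}$, then $\varphi$ is bounded and $\sigma(\varphi_\ell)\to\infty$. So $\varphi_\ell$ satisfies the assumption of Theorem \ref{th1}.

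If $\varphi\in H^{1/2}$, then $\sigma(\varphi_\ell)$ is bounded below. With $K=4(\sqrt\beta+1)$, dominated convergence gives
\begin{equation}\label{band}
\sigma(\varphi_\ell-P_K\varphi_\ell)^2\preceq\ell\int_{|\xi|\ge\ell}|\hat\varphi|^2\to0,\qquad
\|(P_K\varphi_\ell)'\|_\infty^2\preceq\frac1\ell\int_{|\xi|\le K\ell}\xi^2|\hat\varphi|^2\to0 .
\end{equation}
So $P_K\varphi_\ell$ satisfies the assumption of Theorem \ref{th1}, and $\Br(P_K\varphi_\ell)=\Br(\varphi_\ell)$.

\begin{proof}[Proof of Corollary \ref{cor}]
We may assume that $\varphi\ne0$. In \eqref{resc}, consider the regions $|\xi/\ell-k|\le\frac12$ with $0<\gamma_k\le1$. Outside them $\ell S(\xi/\ell)\preceq|\xi|$, so that part of the integral tends to $\frac2\beta\|\varphi\|_{H^{1/2}}^2$. The region of index $1$ contributes $\asymp\mathcal E(\ell)$. The region of index $k$ contributes $\preceq\mathcal E(|k|\ell)$, because $w_k(k\eta)\le w_1(\eta)$. If $\beta<4$ there is no such region, and $\mathcal E(\ell)\to0$ because $w_1$ is bounded. In all cases,
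\[
\mathcal E(\ell)\to0\iff\sigma(\varphi_\ell)^2\to\tfrac2\beta\|\varphi\|_{H^{1/2}}^2 .
\]
If this holds for $\varphi$, it holds for $\varphi-P_R\varphi$, whose norm is small for large $R$. Proposition \ref{prop:low} applied to $(P_R\varphi)_\ell$ then gives the convergence in law.

Conversely, \eqref{band}, Lemma \ref{lem:trunc} and hypercontractivity show that $\Fl[\varphi_\ell]^2/\sigma(\varphi_\ell)^2$ is uniformly integrable along any sequence $\ell\to\infty$. So if $\Fl[\varphi_\ell]$ converges in law, then $\sigma(\varphi_\ell)^2$ is bounded and converges to the variance of the limit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}, given Theorem \ref{th1}]
(1) This follows from the discussion above.

(2) Fix $k\geq1$ with $\gamma_k<1$. For fixed $L_0$, Lemma \ref{lem:b} gives $\sup_{L\le L_0}b_k(\varphi_\ell,L)=o(\sigma(\varphi_\ell))$, and
\[
\sup_{L\ge L_0}b_k(\varphi_\ell,L)^2\le\int_{|\xi-k|\le1/(2L_0)}\ell^2|\hat\varphi(\ell\xi)|^2|\xi-k|^{\gamma_k-1}d\xi .
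\]
The average of the right-hand side over $\ell\in[T,2T]$ is
\[
\preceq L_0^{-\gamma_k}\,T\int_{T/2}^\infty|\hat\varphi|^2\preceq L_0^{-\gamma_k}\inf_{\ell\in[T,2T]}\sigma(\varphi_\ell)^2,
\]
by \eqref{resc}. Since $L_0$ is arbitrary, for each $\delta>0$ the set $\{\ell:\Br(\varphi_\ell)>\delta\sigma(\varphi_\ell)\}$ has density zero. Letting $\delta$ decrease slowly with $\ell$ gives a set $E$ of density one along which Theorem \ref{th1} applies.

(3) Take $h\in C_c^\infty$ with $\int h\chi\ne0$, and put $h^L(x)=h(x/L)\cos(2\pi x)$. Proposition \ref{prop:S} gives $\sigma(h^L)\preceq L^{1-2/\beta}$. Also $P_{1/L}(e_1h^L)(0)\to\frac12\int h\chi$, so $b_1(h^L,L)\ge cL^{1-2/\beta}$ for large $L$. Let
\[
\varphi(x)=h(x)\sum_jL_j^{-b}\cos(2\pi L_jx),
\]
where $L_j$ increases very fast. This lacunary series is $b$-H\"older.

The sum over $i<j$ is smooth, and its $H^{1/2}$ norm is bounded because $b>\frac12$. Its rescaling by $L_j$ thus has bounded $\sigma$ if $L_j$ is large enough. By \eqref{var}, the rescaled sum over $i>j$ has $\sigma\preceq L_j\sum_{i>j}L_i^{-b}\le1$. So $\varphi_{L_j}-L_j^{-b}h^{L_j}$ has bounded $\sigma$, and hence bounded Bragg coefficients by Lemma \ref{lem:b}. Since $L_j^{1-2/\beta-b}\to\infty$, the condition in (1) fails.
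\end{proof}

\section{The condition is necessary}\label{s:conv}
We first show that the variables $M_\infty^k(g)$, for $0<\gamma_k<1$, have tails lighter than any Gaussian. In Sections \ref{ss:id} and \ref{ss:tail} we fix such a $k\geq1$, and we write $\gamma=\gamma_k$.

\subsection{The limit martingale is an imaginary chaos}\label{ss:id}
For $\phi$ in the Schwartz class, let $\Gamma(\phi)=\lim_{\tau\to\infty}\int\phi X_\tau$. The limit exists because, by \eqref{ito}, the increments after time $1$ have total variance
\[
\frac2\beta\sum_\pm\int_1^\infty\bE_{\pm1}|\hat\phi(-\tau Y)|^2\frac{d\tau}\tau .
\]
This is finite, since $Y$ has a bounded density near $0$ by \eqref{sk}.

On functions of integral zero, $\Gamma=M^0_\infty$, and this field is Gaussian with variance $\frac2\beta\|\phi\|_{\mathcal H_0}^2$. Indeed, let $\varphi$ be a real Schwartz function. The part $m_0=0$ of the expansion of $\Fl[\varphi_\ell]$ has the law of $-\frac1{2\pi}M^0_\ell(\varphi')$, by dilation of the kernels. It carries all the variance in the limit, so Corollary \ref{cor} shows that $M_\infty^0(\varphi')$ is Gaussian. This field and $\Gamma(\chi)+\Theta$ are functions of $B$. Hence $e^{i\Gamma(\chi)}$ is uniform and independent of the field.

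For $j\in\Z$, let $\mathsf k_j$ be the function with Fourier transform $\mathbf 1_{\{|\xi|<2^j\}}$, and put
\[
\Gamma_j(x)=\Gamma(\chi)+M_\infty^0\big(\mathsf k_j(\cdot-x)-\chi\big).
\]
The increments $\Gamma_{j+1}-\Gamma_j$ are independent, smooth, stationary Gaussian fields. Their spectral density is $\frac2{\beta|\xi|}$ on $2^j\le|\xi|<2^{j+1}$, so their pointwise variance is $\frac4\beta\log2$. The increments from index $j$ on are independent of
\[
\mathcal G_j=\sigma\big(e^{i\Gamma_j(0)},\ \Gamma_{i+1}-\Gamma_i:i<j\big).
\]
Therefore $N_j(g)=2^{j\gamma/2}\int g\,e^{ik\Gamma_j}$ is a martingale, and it tends to $0$ as $j\to-\infty$.

\begin{lem}[Identification]\label{lem:id}
There is a constant $c\ne0$ such that $N_j(g)\to N_\infty(g)=c\,M_\infty^k(g)$ in $L^2$, for every Schwartz function $g$.
\end{lem}
\begin{proof}
Let $\Gamma^T(x)=\Gamma(\chi_T(\cdot-x))$ and $Q_T(g)=T^{\gamma/2}\int g\,e^{ik\Gamma^T}$. We compute the weak limit of $Q_T(g)$ in two filtrations.

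\textbf{The Gaussian filtration.} The variance of $\Gamma^T(x)-\Gamma^T(y)$ is $\frac8\beta\log(1+T|x-y|)+O(1)$. Hence
\[
\E|Q_T(g)|^2\preceq\iint|g(x)g(y)||x-y|^{-\gamma}dx\,dy<\infty .
\]
For $T\ge2^{j+2}$, the Gaussian $\Gamma^T(x)-\Gamma_j(x)$ is independent of $\mathcal G_j$, and its variance is $\frac4\beta\log(T/2^j)$ plus a constant. So $\E[Q_T(g)|\mathcal G_j]=C_\chi N_j(g)$ for some $C_\chi>0$. It follows that $N_j(g)$ converges in $L^2$. Since $Q_T(g)$ is $\mathcal G_\infty$-measurable, it converges weakly to $C_\chi N_\infty(g)$.

\textbf{The Brownian filtration.} Fix $x\in\R$ and $s>0$. The process $\psi_{x+y}-\psi_x$ solves \eqref{sde} with parameter $y$, driven by the Brownian motion $B^x=\int e^{-i\psi_x}dW$. Let $\alpha_y^s$ solve the same equation, started from $0$ at time $s$. The difference of these two solutions is a martingale, and it has constant sign by pathwise uniqueness. By (F1), its expected modulus is $2\pi s|y|$.

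Since $\chi$ is even, we obtain for $\tau\ge s$
\[
\chi_T*X_\tau(x)=X_s(x)+\Big[X_\tau(x)-X_s(x)+\int\chi_T(y)\alpha_y^s(\tau)dy\Big]+O_{L^1}(s/T).
\]
The bracket is a function of the increments of $B^x$ after time $s$. So it is independent of $\mathcal F_s$, and its law does not depend on $x$. Letting $\tau\to\infty$ along a subsequence, we get
\[
\E[Q_T(g)|\mathcal F_s]=c(s,T)M_s^k(g)+O_{L^1}\big(s\,T^{\gamma/2-1}\|g\|_1\big),
\]
where $c(s,T)$ is deterministic and does not depend on $g$.

As $T\to\infty$, the error vanishes and the left-hand side converges weakly. So $\E[N_\infty(g)|\mathcal F_s]=c(s)M_s^k(g)$ for some number $c(s)$. Both $\E[N_\infty(g)|\mathcal F_s]$ and $M_s^k(g)$ are martingales, so $c(s)$ is a constant $c$. Letting $s\to\infty$ gives $N_\infty=cM^k_\infty$. Finally $c\ne0$, because $N_0$ is not identically zero.
\end{proof}

\subsection{The tails of the chaos}\label{ss:tail}
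We need the next bound for all distributions $g$ of finite energy, and not only for regular ones.

\begin{lem}[Light tails]\label{lem:tail}
For every $g\in\mathcal H_k$, we have $\log\E\exp(\lambda\Re M_\infty^k(g))=o(\lambda^2)$ as $\lambda\to+\infty$.
\end{lem}
\begin{proof}
By Lemma \ref{lem:id}, we may consider $N_\infty(g)$ instead. On a larger probability space, interpolate each increment $\Gamma_{j+1}-\Gamma_j$ by a field-valued Brownian motion. This defines $\Gamma_s$, and a continuous martingale $N_s(g)=2^{s\gamma/2}\int ge^{ik\Gamma_s}$, for $s\in\R$. Let $\Pi_s$ be the projection on the frequencies $2^{\lfloor s\rfloor}\le|\xi|<2^{\lfloor s\rfloor+1}$. Then
\begin{equation}\label{qv}
d\langle\Re N(g)\rangle_s\le C\,2^{s(\gamma-1)}\|\Pi_s(ge^{ik\Gamma_s})\|_2^2\,ds .
\end{equation}

Let $\omega$ be Meyer's orthonormal wavelet, for which $\hat\omega\in C_c^\infty(\R\setminus\{0\})$. The functions $\omega_{jl}=2^{j(1-\gamma/2)}\omega(2^j\cdot-l)$, with $j,l\in\Z$, form a Riesz basis of the homogeneous Sobolev space $\mathcal H_k$ \cite{Mey}. Fix an integer $D\geq1$. For a finite sum $g=\sum c_{jl}\omega_{jl}$, write
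\[
\Re N_\infty(g)=\mathrm{Early}(c)+\mathrm{Late}(c),\qquad\mathrm{Early}(c)=\Re\sum c_{jl}N_{j+D}(\omega_{jl}).
\]
Below, the constants $C$ do not depend on $D$.

\textbf{The late part.} This is a stochastic integral whose integrand at time $s$ involves the terms with $j\le s-D$. By \eqref{qv}, its bracket is at most
\[
C\int2^{s(\gamma-1)}\sum_{j\le s-D}\sum_l2^{j(1-\gamma)}|c_{jl}|^2\,ds\le C2^{-D(1-\gamma)}\|c\|_2^2 .
\]
So $\log\E e^{\mathrm{Late}(c)}\le C2^{-D(1-\gamma)}\|c\|_2^2$.

\textbf{The early part, for large coefficients.} Since $\|\omega_{jl}\|_1=C2^{-j\gamma/2}$, we always have $|\mathrm{Early}(c)|\le C_D\|c\|_1$.

\textbf{The early part, for small coefficients.} Let $H_s$ be the Schwartz primitive of $\sum_{j>s-D}\sum_lc_{jl}\omega_{jl}$. Then
\[
\|H_s\|_\infty\le C_D2^{-s\gamma/2}\|c\|_\infty,\qquad\int2^{s(1+\gamma)}\|H_s\|_2^2\,ds\le C_D\|c\|_2^2 .
\]
By the Leibniz rule, $\|\Pi_s(H_s'e^{ik\Gamma_s})\|_2\le C2^s\|H_s\|_2+k\|H_s\Gamma_s'\|_2$. By \eqref{qv}, the bracket of $\mathrm{Early}(c)$ is thus at most $C_D\|c\|_2^2+C\mathcal Q$, where
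\[
\mathcal Q=\int2^{s(\gamma-1)}\|H_s\Gamma'_s\|_2^2\,ds.
\]
This is a nonnegative Gaussian quadratic form. Its trace $\E\mathcal Q$ is at most $C_D\|c\|_2^2$, because $\E\Gamma_s'(x)^2\le C4^s$.

To bound its largest eigenvalue, consider a Cameron--Martin path of norm one. It has the form $v_s=\int_{-\infty}^s\dot v_r\,dr$, with $\dot v_r=\Pi_r\dot v_r$ and $\int\|\dot v_r\|^2_{H^{1/2}}dr\le C$. Then
\[
2^{-s/2}\|\partial_xv_s\|_2\le C\int_{-\infty}^s2^{(r-s)/2}\|\dot v_r\|_{H^{1/2}}dr,
\]
so $\int2^{-s}\|\partial_xv_s\|_2^2ds\le C$ by Young's inequality. The largest eigenvalue is therefore at most $C_D\|c\|_\infty^2$.

Diagonalizing $\mathcal Q$, we get $\E e^{2C\mathcal Q}\le e^{4C\E\mathcal Q}$ when $\|c\|_\infty\le2\eps_D$, for some $\eps_D>0$. A continuous martingale $Z$ started from $0$ satisfies $\E e^{Z}\le(\E e^{2\langle Z\rangle})^{1/2}$. So $\log\E e^{\mathrm{Early}(c)}\le C_D\|c\|_2^2$ in this case.

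\textbf{Conclusion.} Split the early part according to the size of $\lambda|c_{jl}|$, and use the Cauchy--Schwarz inequality. We obtain
\[
\frac{\log\E e^{\lambda\Re N_\infty(g)}}{\lambda^2}\le C_D\sum_{\lambda|c_{jl}|>\eps_D}\frac{|c_{jl}|}{\lambda}+C_D\sum_{\lambda|c_{jl}|\le\eps_D}|c_{jl}|^2+C2^{-D(1-\gamma)}\|c\|_2^2 .
\]
By Fatou's lemma this extends to all $c\in\ell^2$. The terms of the first sum are at most $|c_{jl}|^2/\eps_D$. So both sums tend to $0$ as $\lambda\to\infty$, by dominated convergence. It remains to let $D\to\infty$.
\end{proof}

\subsection{Extracting an independent summand}
Let $\sigma(f_n)=1$ and $\osc(f_n)\to0$. Assume that $\Fl[f_n]\Rightarrow\mathcal N(0,1)$ and that $\Br(f_n)\not\to0$. After passing to a subsequence and translating each $f_n$, there are $k_0$ with $0<\gamma_{k_0}<1$ and $L_n\geq1$ such that
\begin{equation}\label{res}
L_n^{1-\gamma_{k_0}/2}\big|P_{1/L_n}(e_{k_0}f_n)(0)\big|\ge c>0 .
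\end{equation}
By Lemma \ref{lem:b}, $L_n\to\infty$. Let $f_n^\flat$ be as in Section \ref{ss:red}. By \eqref{flat}, along a subsequence $\Fl[f_n^\flat]$ converges in law to a Gaussian, which may be degenerate.

\textbf{The profile.} Define $g_{n,k}$ by $\hat g_{n,k}(\zeta)=L_n^{-\gamma_k/2}\widehat{f_n'}(\zeta/L_n-k)$. Proposition \ref{prop:S} gives two cases.
\begin{itemize}
\item If $\gamma_k\ge1$, then $\int_{|\zeta|\le R}|\hat g_{n,k}|^2\preceq L_n^{1-\gamma_k}/w_k(R/L_n)\to0$ for each $R$. We put $g_k=0$.
\item If $\gamma_k<1$, which includes $k=0$, then $\int_{|\zeta|\le L_n/2}|\hat g_{n,k}|^2|\zeta|^{\gamma_k-1}d\zeta\preceq1$. Along a subsequence, $\hat g_{n,k}\to\hat g_k$ weakly in $L^2_{\rm loc}$, with $g_k\in\mathcal H_k$ and $g_{-k}=\overline{g_k}$.
\end{itemize}
The left-hand side of \eqref{res} converges to $|\int\hat g_{k_0}\hat\chi|/(2\pi|k_0|)$, so $g_{k_0}\ne0$. Let
\[
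F_\infty=-\frac1{2\pi}\sum_{k:\,\gamma_k<1}M^k_\infty(g_k).
\]

\textbf{Asymptotic independence.} Replacing every kernel $\kappa(t)$ by $L_n^{-p/2}\kappa(t/L_n)$ preserves joint laws. Let $F_n$ and $F_n^{K,\eps}$ be the variables obtained in this way from $\Fl[f_n^\flat]$ and $\Fl^\eps[P_Kf_n]$, where $K\ge4(\sqrt\beta+1)$. On $\{m_0=k\}$, the kernel of $F_n^{K,\eps}$ is
\[
-\frac1{2\pi}\,a^\eps(t)\,\theta_\eps^+\Big(\frac{|t_1|}{L_n}\Big)\,\hat\chi\Big(\frac{k+\Sigma t/L_n}K\Big)\,\hat g_{n,k}(-\Sigma t).
\]
If $\gamma_k<1$, the two middle factors equal $1$ on any given compact set for large $n$. Let $F_\infty^\eps$ be the variable with kernels $-\frac1{2\pi}a^\eps(t)\hat g_{m_0}(-\Sigma t)$. It tends to $F_\infty$ in $L^2$ as $\eps\to0$.

Let $\phi\in C_c^\infty(\R\setminus\{0\})$. The operator
\[
\hat g\longmapsto\int a^\eps(t)\,\hat g(-\Sigma t)\,\phi(t_j)\,dt_j
\]
has a bounded and compactly supported integral kernel, because all the $|t_i|$ are comparable on the support of $a^\eps$. It is therefore compact. Consequently, the Malliavin derivative of $F_n^{K,\eps}-F_\infty^\eps$ in the direction $\phi$ tends to $0$ in $L^2$.

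Take finitely many such directions $\phi_1,\dots,\phi_q$, with $I_1(\phi_i)$ real and orthonormal. By the Gaussian Poincar\'e inequality in these coordinates, $F_n^{K,\eps}-F^\eps_\infty$ is within $o(1)$, in $L^2$, of a variable independent of $(I_1(\phi_i))_{i\le q}$. Functions of finitely many such coordinates are dense in $L^2$ of the noise, so they approximate $F_\infty$. Using Lemma \ref{lem:trunc} and \eqref{tight} to remove $\eps$ and $K$, we obtain
\[
\E e^{i\lambda F_n}-\E e^{i\lambda F_\infty}\;\E e^{i\lambda(F_n-F_\infty)}\longrightarrow0\qquad(\lambda\in\R).
\]
The sequence $F_n-F_\infty$ is bounded in $L^2$, hence tight. So the law of $F_\infty$ is a convolution factor of a Gaussian law. By Cram\'er's decomposition theorem, $F_\infty$ is Gaussian.

\subsection{Conclusion}
Let $\sigma_0^2$ be the variance of the term $k=0$ of $F_\infty$, which is Gaussian. By H\"older's inequality and Lemma \ref{lem:tail}, for every $q>1$,
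\[
\tfrac12\operatorname{Var}F_\infty=\lim_{\lambda\to\infty}\lambda^{-2}\log\E e^{\lambda F_\infty}\le\tfrac q2\,\sigma_0^2 .
\]
So $\operatorname{Var}F_\infty\le\sigma_0^2$. But the terms of $F_\infty$ are orthogonal and $g_{k_0}\ne0$, so Proposition \ref{prop:S}(3) gives $\operatorname{Var}F_\infty>\sigma_0^2$. This contradiction completes the proof of Theorem \ref{th1}. \qed

\section{Auxiliary proofs}\label{s:aux}
\subsection{Proof of Proposition \ref{prop:S}}\label{ss:S}
Let $q_m(x)=\bE_me^{2\pi ixY}$. By \eqref{Mk}, we also have $q_m(x)=\E e^{im\alpha_x(1)}$.

\begin{lem}[Decay of the high modes]\label{lem:q}
There is $m_*$ such that $|q_m(x)|+|q_m''(x)|\preceq x^{-2}$, uniformly in $|m|\ge m_*$ and $|x|\ge1$.
\end{lem}
\begin{proof}
By symmetry, we take $m\geq1$ and $x\ge1$.

\textbf{Decay in $m$.} On $[\frac12,1]$, the process $\alpha=\alpha_x$ solves
\[
d\alpha=2\pi x\,d\tau+4(\beta\tau)^{-1/2}\sin(\alpha/2)\,d\mathsf b
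\]
for a real Brownian motion $\mathsf b$. We condition on $\alpha(\frac12)$. The spatial derivatives of the coefficients are bounded independently of $x$. So the Malliavin derivatives of $\alpha(1)$, of all orders, have moments bounded uniformly in $x$ and in the starting point \cite[Section 2.2]{Nua}.

Let $Z$ be the martingale part of $\alpha$ on $[\frac12,1]$. We have $\|\mathrm D\alpha(1)\|^2\ge\langle Z\rangle_1\inf_sJ_s^2$, where $J_s$ is the derivative of the flow from time $s$ to time $1$. This is a stochastic exponential with bounded integrand, so $\inf_sJ_s$ has bounded negative moments.

If $\sup|Z|\le\eps^{1/4}$, then $\alpha$ stays within $\eps^{1/4}$ of an affine function of slope $2\pi x\ge2\pi$. For small $\eps$ this forces $\langle Z\rangle_1\ge c>\eps$. The exponential martingale inequality thus gives
\[
\mathbb P(\langle Z\rangle_1\le\eps)\le2e^{-1/(2\sqrt\eps)}.
\]
Hence $\|\mathrm D\alpha(1)\|$ has uniformly bounded negative moments. Repeated integration by parts \cite[Proposition 2.1.4]{Nua} gives $|q_m(x)|\le C_Am^{-A}$ for every $A$.

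\textbf{Decay in $x$.} Let $p_m=e_{-m}q_m$. Conditioning on the first step of the path gives
\begin{equation}\label{ode}
(x^{\gamma_m}p_m)'=\tfrac12\gamma_mx^{\gamma_m-1}(e_1p_{m+1}+e_{-1}p_{m-1}).
\end{equation}
Suppose that for some $b\ge0$ we have $|p_m|\le C_Am^{-A}x^{-b}$ for all $A$ and all large $m$. Then \eqref{ode} gives $|p_m'|\le C_Am^{-A}x^{-b-1}$ for large $m$. Integrate \eqref{ode} over $[1,x]$, and integrate $e_{\pm1}$ by parts. For large $m$, so that $\gamma_m\ge b+2$, this gives $|p_m|\le C_Am^{-A}x^{-b-1}$.

Starting from $b=0$, two such steps give the bound with $b=2$. The bound on $q_m''$ then follows from \eqref{ode}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:S}]
\textbf{The law of $Y$.} Let $m\ge1$. Under $\bP_m$, the sums $m+t_1+\dots+t_{j\wedge p}$ form a martingale. They are convex combinations of $m_0,\dots,m_{j\wedge p}$, so they are nonnegative. Hence $Y\ge0$ and $\bE_mY\le m$.

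The density of $Y$ under $\bP_m$ is $m^2s_m$. It has three further properties.
\begin{itemize}
\item By \eqref{sk}, $s_m(\xi)\le4/(\beta|\xi-m|)$.
\item It is bounded below on compact subsets of $(0,m)$. This follows from \eqref{sk}, since $\bP_{m-1}(Y<y)>0$ for every $y>0$: take a walk that goes straight to $0$, with all $|t_j|$ close to $1$.
\item For $m\ge m_*$, Lemma \ref{lem:q} gives $m^2s_m\le\|q_m\|_1\preceq1$, uniformly in $m$.
\end{itemize}

\textbf{Bounded frequencies.} We have $\xi^2s_0(\xi)=\frac2\beta|\xi|\,\bP_1(Y>|\xi|)=\frac2\beta|\xi|+O(\xi^2)$, and $\sum_{k\ne0}s_k$ is bounded near $0$. This gives the expansion of $S$ at $0$.

Let $k\ge1$ and $V=Y-k$. Formula \eqref{sk} reads
\begin{equation}\label{skV}
s_k(k+\eta)=\frac2\beta|\eta|^{\gamma_k-1}\sum_\pm\bE_{k\pm1}\big[|V|^{-\gamma_k};\,V/\eta>1\big].
\end{equation}
On $[-\frac12,\frac12]$, the density of $V$ is bounded above under $\bP_{k\pm1}$, and it is bounded below under $\bP_{k+1}$. So $s_k(k+\eta)\asymp w_k(\eta)$ for $|\eta|\le\frac14$. Together with the three properties above, this proves (2) on every compact set.

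By \eqref{Mk}, $\sup_\tau\E|M_\tau^k(g)|^2$ is the integral of $|\hat g(-\eta)|^2$ against the expression \eqref{skV}, with the condition $V/\eta>1$ replaced by $V/\eta>0$. This proves (3), including the case $k=0$.

\textbf{Large frequencies.} Write $S=S_1+S_2$, where $S_1$ collects the terms $|k|<m_*$. For large $|\xi|$, each term of $S_1$ is $\preceq|\xi|\sum_\pm\bP_{k\pm1}(|Y|>|\xi|)$. Since $Y$ is integrable, $S_1\to0$ at infinity.

The inverse Fourier transform of $S_2$ is $-\frac1{4\pi^2}\sum_{|m|\ge m_*}q_m''/m^2$. By Lemma \ref{lem:q}, it is an integrable function on $|x|>1$. Let $\zeta\in C_c^\infty$ be equal to $1$ on $[-2,2]$. The Riemann--Lebesgue lemma shows that $S_2-S_2*\hat\zeta\to0$ at infinity. Hence
\[
S=S*\hat\zeta+o(1)=1+\widehat{\zeta(\rho-1)}+o(1)\longrightarrow1 .
\]
This completes the proof of (1) and (2).
\end{proof}

\subsection{Proof of Lemma \ref{lem:trunc}}\label{ss:trunc}
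We consider paths with $|t_1|<1$. Let $\mathcal N_\eps$ be the set of those with $p>1/\eps-1$, or with $u_j\notin[\eps,1-\eps]$ for some $j\ge1$. The truncation changes the kernel only on
\[
\mathcal T_\eps=\{u_1>1-\eps\}\cup\{t'\in\mathcal N_\eps\}.
\]
For a set $E$ of paths, let $s_k^E$ be given by \eqref{sk} with the additional factor $\mathbf 1_E$. The squared error is at most $\int|\hat f|^2\xi^2\sum_ks_k^{\mathcal T_\eps}$. We have $s_k\preceq k^{-2}$ for $|k|\ge m_*$, and $\xi^2\preceq S$ on $[-K,K]$. So it suffices to prove, for each fixed $k\ge0$, that $\xi^2s_k^{\mathcal T_\eps}/S\to0$ uniformly on $[-K,K]$.

\textbf{Away from $0$ and $k$.} Let $\eps_j\to0$ and $\xi_j\to\xi\notin\{0,k\}$. Under $\bP_{k\pm1}$, the variable $Y$ has no atom except possibly at $0$. So $(\xi_j-k)/(Y-k)$ converges almost surely to a limit different from $0$ and $1$. By bounded convergence, $s_k^{\mathcal T_{\eps_j}}(\xi_j)\to0$ and $s_k^{\mathcal N_{\eps_j}}(\xi_j)\to0$. Thus $s_k^{\mathcal T_\eps}$ and $s_k^{\mathcal N_\eps}$ tend to $0$ locally uniformly on $\R\setminus\{0,k\}$.

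\textbf{Near $0$.} If $k\ne0$, then $\xi^2s_k/S\preceq|\xi|$, which is small near $0$ independently of $\eps$. If $k=0$ and $|\xi|\le\frac14$, then
\[
\xi^2s_0^{\mathcal T_\eps}/S\preceq\bP_1(\mathcal N_\eps)+\bP_1\big(|\xi|<Y<|\xi|/(1-\eps)\big)\preceq\bP_1(\mathcal N_\eps)+\eps\longrightarrow0 .
\]

\textbf{Near $k\ge1$.} Let $|\eta|\le\frac14$, and use \eqref{skV}. The event $u_1>1-\eps$ means that $|\eta|<|V|<|\eta|/(1-\eps)$. It contributes $O(\eps)$, since $V$ has a bounded density there. We split the event $t'\in\mathcal N_\eps$ according to whether $|V|>\frac12$. It contributes at most a constant times
\[
w_k(\eta)\sum_{m=k\pm1,\ m\ne0}\Big(\bP_m(\mathcal N_\eps)+\sup_{|y-k|\le1/2}s_m^{\mathcal N_\eps}(y)\Big).
\]
The interval $|y-k|\le\frac12$ avoids $0$ and $m$, so this sum tends to $0$ by the first step. Since $S(k+\eta)\asymp w_k(\eta)\ge c$, the proof is complete. \qed

\end{document}
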